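\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}

\title{Absorption Cross Sections for Extended Objects at All Energies
without a Matching Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scalar absorption by an extremal brane is usually computed by matching
approximate wave functions, and the result is independent of the matching
point only at low energy. We remove this restriction for the $M2$, $M5$ and
$Dp$ branes ($p\le4$), for branes with two equal charges, and for the extreme
Reissner--Nordstr\"om black hole. For every partial wave and every energy the
absorption probability is proved to obey $e^{-\epsilon}<P\,(1+e^{B})<1$. Here
$B$ is the classical barrier integral and $\epsilon$ is an explicit constant
which decreases like $1/\ell$. For the $s$--wave on an $M$ brane,
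$\epsilon=\pi^2/54$. The proof rests on a comparison principle for
thermodynamic Bethe ansatz equations. It also shows that the low energy
exponent selects a unique solution of these equations, that $P$ is monotonic
in energy and angular momentum, and that the total cross section has a
universal form at high energy.
\end{abstract}

\maketitle

\centerline{PACS Numbers: 04.70.Dy, 04.62.+v, 11.25.-w}
\vspace{1cm}

The absorption of scalars by black holes and branes has been a testing ground
for string theory since the first comparisons with world volume
calculations\cite{kle97}. At low energy the cross section is universal. It
equals the horizon area for black holes\cite{das97,hig01}, and for extremal
branes it is a power of the frequency fixed by the near--horizon
geometry\cite{emp98}. Park and M\"uller-Kirsten\cite{pmk} related this to the
fact that the low energy result does not depend on the point $R$ at which the
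asymptotic and near--horizon solutions are joined. At high energy their
result does depend on $R$, and they left its $\omega^{-(n+1)}$ behavior
unproved. For an integrable potential $V$ that behavior follows from Visser's
bound $P\ge{\rm sech}^2(\int|V|dr^*/2\omega)$\cite{vis99}, which gives
$P\to1$. The harder problem is to control the whole range between the two
limits.

In this letter we solve this problem for the basic supersymmetric branes. We
show that one formula with no matching point, the WKB formula of
Kemble\cite{kem35} with Langer's correction\cite{lan37}, is a strict upper
bound on the absorption probability at all energies. Multiplied by an explicit
constant, it is also a lower bound. For the $M2$ and $M5$ branes this constant
exceeds $0.83$ in every partial wave.

Exact series are known for the $D3$ brane\cite{gub99,man00}, the dyonic
string\cite{cve99} and the $r^{-6}$ potential, which is the $M2$
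case\cite{gao98}. They do not display such inequalities. The general bounds of
Refs.\cite{vis99,opt26} are lower bounds involving a trial function. The WKB
estimates of Ref.\cite{cos08} are uniform near zero energy, but fix neither
the sign of the error nor its constant. Our tool is the thermodynamic Bethe
ansatz (TBA). For one charge the equation we use was proposed by
Al.~Zamolodchikov\cite{zam} in Liouville theory and derived from Wronskian
relations by Fioravanti and Gregori\cite{fg19}. These authors also applied the
TBA to quasinormal modes of the $D3$ brane and of four--charge black holes, and
remarked on its relation to absorption\cite{fg21}. Our radial equation was
studied for any number of charges by Lukyanov\cite{luk06}, and cyclic TBA
systems occur in Ref.\cite{dr93}. We take the method of functional relations
from this literature and prove the analytic properties it requires. The
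uniqueness theorems of Refs.\cite{fks99,hr17} concern bounded corrections to
the driving term and do not apply here. To our knowledge the comparison
principle below, the classification of solutions and the resulting
inequalities are new.

We consider the extremal $p$--brane with $N$ equal charges in $D=p+n+3$
dimensions\cite{lp96},
\begin{equation}
ds^2=H^{-\frac{Nn}{D-2}}\eta_{\mu\nu}dx^\mu dx^\nu
+H^{\frac{N(p+1)}{D-2}}\left(dr^2+r^2d\Omega_{n+1}^2\right),\qquad
H=1+\frac1{r^n},
\end{equation}
in units of the brane radius. The near--horizon parameters of
Refs.\cite{emp98,pmk} are $a=n$, $b=nN/2-1$ and $S=T=1$. We treat the cases
\begin{equation}
\label{cases}
N=1,\ 3\le n\le7;\qquad N=2,\ 2\le n\le6;\qquad N=4,\ n=1 .
\end{equation}
The first family contains the $M5$ brane ($n=3$), the $M2$ brane and the
fundamental string ($n=6$), and the $Dp$ branes ($n=7-p$). The second contains
the self--dual string ($n=2$). The last case is the extreme
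Reissner--Nordstr\"om black hole.

For a massless minimal scalar of frequency $\omega$ and angular momentum
$\ell$, write the radial function as $r^{-n/2}\psi(x)$ with $x=\ln r$. Then
\begin{equation}
\label{ode}
\psi''=\left[\kappa^2w(x)+\nu^2\right]\psi,\qquad
w=e^{2x}(1+e^{-nx})^N,\qquad \nu=\ell+\frac n2,
\end{equation}
with $\kappa=-i\omega$. We let $\nu$ take any positive value. If
$P_\nu(\omega)$ is the ratio of the absorbed to the incoming flux, the cross
section per unit volume is
\begin{equation}
\label{sigma}
\sigma=\frac{(2\pi)^{n+1}}{\omega^{n+1}\Omega_{n+1}}
\sum_{\ell\ge0}g_\ell P_{\ell+n/2},\qquad
g_\ell=\frac{(2\ell+n)(\ell+n-1)!}{\ell!\,n!},
\end{equation}
where $\Omega_{n+1}$ is the volume of the unit sphere $S^{n+1}$.

The function $\ln w$ is strictly convex. Put $R_c^2=\min w$ and
$\omega_c=\nu/R_c$. For $\omega<\omega_c$ there are two simple turning points
$x_\pm$, and the barrier integral is
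\begin{equation}
\label{barrier}
B(\omega)=2\int_{x_-}^{x_+}\sqrt{\nu^2-\omega^2w(x)}\,dx .
\end{equation}
We shall need the constants
\begin{gather}
k=2\nu\Big(1+\frac1b\Big),\qquad
\alpha=\frac\pi2\,\frac{1-b}{1+b},\qquad
c=\frac{4\pi\,\Gamma(1+\frac N2)}{n\,\Gamma(1+\frac1n)\Gamma(1+\frac bn)},\\
\epsilon=\min(N,2)\,\frac{\pi^2M}{6k},\qquad
M=\begin{cases}1,&\frac12\le b\le2,\\
\left[4|\sin\alpha|(1-|\sin\alpha|)\right]^{-1},&b>2.\end{cases}
\end{gather}
Our results for the cases (\ref{cases}) are as follows.

(i) {\it $B$ continues analytically to all $\omega>0$, and for all
$\omega,\nu>0$
\begin{equation}
\label{main1}
0<\ln\frac{1-P}{P}-B<\epsilon\,\max\Big(1,\frac\omega{\omega_c}\Big).
\end{equation}
For every $\ell\ge0$ and every $\omega>0$,}
\begin{equation}
\label{main2}
\frac{e^{-\epsilon}}{1+e^{B}}<P<\frac1{1+e^{B}} .
\end{equation}

(ii) {\it $P$ is strictly increasing in $\omega$ and strictly decreasing in
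$\nu$. The function $e^{c\omega}(1-P)/P$ decreases with $\omega$, and for
every $\nu$}
\begin{equation}
\label{high}
\lim_{\omega\to\infty}e^{c\omega}\,\frac{1-P}{P}=4\cos^2\frac\pi{N+2}.
\end{equation}

For the next statement let $L(y)=\ln(1+e^y)$ and
\begin{equation}
\varphi(\theta)=\frac2\pi\,
\frac{\cos\alpha\cosh\theta}{\cosh2\theta+\cos2\alpha},\qquad
\hat\varphi(q)=\frac{\cosh\alpha q}{\cosh(\pi q/2)},
\end{equation}
where $\hat\varphi$ is the Fourier transform. The kernel $\varphi$ is even,
positive and of unit integral. The TBA system for $y=(y_0,\dots,y_{N-1})$, with
indices taken modulo $N$, is
\begin{equation}
\label{tba}
y_j=({\cal T}y)_j\equiv-ce^\theta\delta_{j0}
+\tfrac12\,\varphi*\left[L(y_{j-1})+L(y_{j+1})\right],
\end{equation}
where $*$ is convolution on the real line. We call $y$ admissible if each
$y_j$ is real, continuous and bounded above for $\theta\ge0$, and the
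convolutions converge. We say that it has exponent $k$ if each
$y_j/\theta\to-k$ as $\theta\to-\infty$.

(iii) {\it Every admissible solution of Eq.(\ref{tba}) has an exponent
$k\ge0$, and each $k\ge0$ belongs to exactly one admissible solution. For
$k=2\nu(1+1/b)>0$ it satisfies $y_0(\ln\omega)=\ln[(1-P_\nu)/P_\nu]$.}

(iv) {\it With $\beta=\sqrt{2b/N}$, as $\omega\to\infty$,}
\begin{equation}
\label{total}
\sigma=\frac{\Omega_nR_c^{n+1}}{n+1}\left[1+\frac{(n+1)\beta}{\omega R_c}
\sum_{m\ge1}\frac{(-1)^{mn}\sin(2\pi m\omega R_c)}{\sinh\pi m\beta}
+O(\omega^{-2})\right].
\end{equation}

To show this we begin with the exact asymptotic and near--horizon solutions.
Put $\kappa=e^\theta$ with $\theta$ complex. The root $w^{1/4}$, positive for
real $x$, is analytic in the plane cut along $\Re x=0$, $|\Im x|\ge\pi/n$.
There we define the tortoise coordinate $\zeta=\int_{i\pi/n}^x\sqrt w\,dx$.
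Cauchy's beta integral gives
\begin{equation}
\label{period}
\zeta(-i\pi/n)=-i\int_{-\pi/n}^{\pi/n}e^{is(1-b)/2}
\Big(2\cos\frac{ns}2\Big)^{N/2}ds=-\frac{ic}2 .
\end{equation}
In the variable $\zeta$ the function $w^{1/4}\psi$ obeys a Schr\"odinger
equation with potential $V=\nu^2/w+w^{-1/4}\partial_\zeta^2w^{1/4}$. This is
$O(\zeta^{-2})$ as $\Re x\to\pm\infty$ with $\Im x$ bounded. The usual
Volterra construction (Ref.\cite{olver}, Chap.~6) gives solutions
$\psi_\pm(x,\theta)$, entire in both variables, with
\begin{equation}
\label{lg}
\psi_\pm=\frac{e^{\mp\kappa\zeta}}{\sqrt{2\kappa}\,w^{1/4}}(1+\eta_\pm),\qquad
|\eta_\pm|,\ \Big|\frac{\partial_\zeta\eta_\pm}{\kappa}\Big|\le e^I-1,\qquad
I=\int\Big|\frac{V\,d\zeta}{\kappa}\Big| .
\end{equation}
The integral runs from $x$ to $\Re x=\pm\infty$ along any path on which
$\pm\Re\kappa\zeta$ does not decrease. For $\psi_+$ the path ends in
$|\Im(\theta+x)|\le\pi/2$, and for $\psi_-$ in $|\Im(\theta-bx)|\le\pi/2$.

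When $\theta_2-\theta_1\in i\pi\mathbb Z$, the functions $\psi_+(x,\theta_1)$
and $\psi_-(x,\theta_2)$ solve the same equation. Their Wronskian
$Q(\theta_1,\theta_2)=\psi_+\psi_-'-\psi_+'\psi_-$ is then independent of the
point at which it is evaluated. For integer $j$ we define
\begin{equation}
G_j(\theta)=Q\Big(\theta-ij\big(\tfrac\pi2+\alpha\big),\
\theta+ij\big(\tfrac\pi2-\alpha\big)\Big).
\end{equation}
By Eq.(\ref{lg}) the Wronskian of $\psi_\pm(x,\theta+i\pi/2)$ with
$\psi_\pm(x,\theta-i\pi/2)$ is $\pm i$. For $\omega=e^\theta>0$ the solution
$\psi_-(x,\theta-i\pi/2)$ is purely ingoing at the horizon. Expanding it in
the incoming and outgoing waves $\psi_+(x,\theta\pm i\pi/2)$ gives
\begin{equation}
\label{prob}
P=|G_0(\theta-i\pi/2)|^{-2}.
\end{equation}

The Pl\"ucker identity for four solutions of one equation now reads
$G_j(\theta+i\pi/2)G_j(\theta-i\pi/2)
=1+G_{j+1}(\theta+i\alpha)G_{j-1}(\theta-i\alpha)$. These relations close by a
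symmetry. Let $\rho=2\pi/n$, so that $N(\pi/2+\alpha)=\rho$ and
$N(\pi/2-\alpha)=b\rho$. By Eq.(\ref{period}), $\zeta(x+i\rho)$ equals
$e^{i\rho}(\zeta+ic/2)$ for $\Re x>0$ and $e^{-ib\rho}(\zeta+ic/2)$ for
$\Re x<0$. Comparing asymptotic forms we find
\[
\psi_+(x+i\rho,\theta-i\rho)=e^{-ic\kappa/2}\psi_+(x,\theta),\qquad
\psi_-(x+i\rho,\theta+ib\rho)=e^{ic\kappa/2}\psi_-(x,\theta).
\]
Hence $G_N=G_0$ and
$G_{-1}(\theta-i\alpha)=\exp(-ce^\theta)G_{N-1}(\theta-i\alpha)$. Keeping only
$G_0,\dots,G_{N-1}$ and reading indices modulo $N$, we obtain
\begin{equation}
\label{fun}
\begin{split}
G_j(\theta+i\pi/2)\,G_j(\theta-i\pi/2)&=1+Y_j(\theta),\\
Y_j(\theta)&\equiv\exp(-ce^\theta\delta_{j0})\,
G_{j+1}(\theta+i\alpha)\,G_{j-1}(\theta-i\alpha).
\end{split}
\end{equation}

Each of these $G_j$ is real for real $\theta$. For $G_0$ this holds because it
does not depend on the base point of $\zeta$, which may be moved to the real
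axis. For even $N$ put
$\tilde\psi_+(t,\theta)=\psi_+(t+i\pi/n,\theta-i\pi/n)$ and
$\tilde\psi_-(t,\theta)=\psi_-(t+i\pi/n,\theta+ib\pi/n)$. These are the
solutions (\ref{lg}) of Eq.(\ref{ode}) with $w$ and $\zeta$ replaced by
\begin{equation}
\tilde w=e^{2t}(1-e^{-nt})^N\ge0,\qquad
\tilde\zeta=\int_0^t\sqrt{\tilde w}\,dt ,
\end{equation}
with positive roots. Their Wronskian is $G_{N/2}$, which is therefore real.
For $N=4$, $G_1$ and $G_3$ are the Wronskians of
$\tilde\psi_+(t,\theta\pm i\pi/2)$ with $\tilde\psi_-(t,\theta\mp i\pi/2)$, so
they are complex conjugates. They are also equal, since
$\tilde\psi_-(t,\theta)=\tilde\psi_+(-t,\theta)$ in this case.

We now take the low energy limit $\Re\theta\to-\infty$ with $\Im\theta$
bounded. On the line $x=s-\theta$, $s$ real, we have $\kappa^2w\to e^{2s}$,
$\kappa\zeta\to e^s$ and $I=O(e^{-s})$. Thus the Cauchy data of $\psi_+$ at
fixed $s$ stay bounded. By Eq.(\ref{lg}) the only possible limit is the Bessel
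function $\pi^{-1/2}K_\nu(e^s)$. For $\Re\theta\le s\le0$ the function
$u=e^{\nu s}\psi_+$ obeys
\[
u(s)=u_1+u_2e^{2\nu s}
+\int_s^0\frac{1-e^{2\nu(s-s')}}{2\nu}\,\kappa^2w(s'-\theta)\,u(s')\,ds',
\]
where $u_1,u_2$ converge and $|\kappa^2w|\le2^Ne^{2s'}$. Gronwall's inequality
bounds $u$. Dominated convergence then gives
$u\to2^{\nu-1}\Gamma(\nu)/\sqrt\pi$ and $u'\to0$ at $s=\Re\theta$. At this
point $x$ is bounded, and for bounded $x$ Eq.(\ref{ode}) tends to
$\psi''=\nu^2\psi$. The same argument applies to $\psi_-$, with
$(\pi b)^{-1/2}K_{\nu/b}(\kappa e^{-bx}/b)$. So for bounded $x$
\[
\psi_+\simeq\frac{\Gamma(\nu)}{2\sqrt\pi}\Big(\frac2\kappa\Big)^\nu e^{-\nu x},
\qquad
\psi_-\simeq\frac{\Gamma(\nu/b)}{2\sqrt{\pi b}}
\Big(\frac{2b}\kappa\Big)^{\nu/b}e^{\nu x}.
\]
The $j$--dependent phases cancel in $G_j$, and uniformly in $\Im\theta$
\begin{equation}
\label{low}
G_j(\theta)=\frac{\nu\,\Gamma(\nu)\Gamma(\nu/b)}{2\pi\sqrt b}
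\Big(\frac2\kappa\Big)^{\nu}\Big(\frac{2b}\kappa\Big)^{\nu/b}\,[1+o(1)] .
\end{equation}
In particular $P\propto\omega^k$ at low energy. For $\ell=0$,
Eqs.(\ref{sigma}), (\ref{prob}) and (\ref{low}) give
$\sigma\simeq\pi\Omega_{n+1}(\omega/2b)^{n/b-1}/\Gamma^2(n/2b)$, the universal
result of Refs.\cite{emp98,pmk}.

Next we take the high energy limit $\Re\theta\to+\infty$ in the strip
${\cal S}:|\Im\theta|\le\pi/2$. Using the real axis as the path in
Eq.(\ref{lg}) gives $G_0\to1$ uniformly. For $G_{N/2}$ the potential is
$O(\tilde\zeta^{-2})$ on each half line down to $t=0$, so that
$I=O(1/|\kappa\tilde\zeta|)$. Put $\gamma=1/(N+2)$ and hold
$t|\kappa|^{2\gamma}$ fixed. In the limit $\nu^2$ drops out of the equation
and $\tilde w$ is replaced by $(nt)^N$. As before, Eq.(\ref{lg}) identifies the
limiting solutions,
\[
\tilde\psi_\pm\simeq\sqrt{2\gamma|t|/\pi}\;
K_\gamma\big(2\gamma\kappa\,n^{N/2}|t|^{1/(2\gamma)}\big),\qquad\pm t>0 .
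\]
The rescaled equation is regular at $t=0$, so the Cauchy data there converge
too. The two leading terms of $K_\gamma$ give $G_{N/2}\to1/\sin\pi\gamma$
uniformly in ${\cal S}$. This is $\sqrt2$ for $N=2$ and $2$ for $N=4$.

For $N=4$ we have $\alpha=0$, and Eq.(\ref{fun}) gives for real $\theta$
\[
G_1(\theta)^2=|G_2(\theta+i\pi/2)|^2-1\to3,\qquad
|G_1(\theta\pm i\pi/2)|^2=1+G_0G_2\to3 .
\]
Moreover $\ln|G_1|\le{\rm const}\,|\kappa|$ for $\Re\theta\ge0$ in ${\cal S}$.
This follows from Eq.(\ref{lg}) at a fixed large $|\Re x|$ and Gronwall's
inequality for $(\kappa\psi,\psi')$. By the Phragm\'en--Lindel\"of theorem,
applied to the two half strips of width $\pi/2$, $G_1$ is bounded there. In
all three cases we have found that $e^{c\omega}Y_0\to4\cos^2\pi\gamma$. Since
$Y_0=(1-P)/P$ by Eqs.(\ref{prob}) and (\ref{fun}), this proves
Eq.(\ref{high}).

We also need that no $G_j$ vanishes in ${\cal S}$. At an interior zero of
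$G_0$ there would be a solution decaying at both ends of the real axis, with
$\int(|\psi'|^2+\nu^2|\psi|^2+\kappa^2w|\psi|^2)\,dx=0$. This forces
$\kappa^2<0$, which is impossible for $\Re\kappa>0$. The same argument with
$\tilde w$ applies to $G_{N/2}$.

It remains to treat $G_1$ for $N=4$. Here the equation is $\psi''=U\psi$ with
$U=\nu^2-16e^{2\theta}\cosh^4(x/2)$. For $|\Im\theta|<\pi/2$ take the curve
$x=t+is(t)$, $0<s\le\pi$, defined by
\[
\tan\frac s2=\tan\lambda_\pm\coth\frac t2\quad(\pm t>0),\qquad
\lambda_\pm=\pm\frac\pi4-\frac{\Im\theta}2 .
\]
Its two halves meet at $x=i\pi$. On them $\arg\cosh(x/2)=\lambda_\pm$, so $U$
is real and positive. The ends approach the lines on which the two solutions
in $G_1$ decay. Since $\Re(dx/dt)=1$, along the curve
\[
\frac d{dt}\Re(\bar\psi\psi')=|\psi'|^2+U|\psi|^2>0 .
\]
Hence no solution decays at both ends, and $G_1\ne0$.

It follows that $Y_j>0$ on the real axis. For $N\le2$ it is a positive
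multiple of $|G_{j+1}(\theta+i\alpha)|^2$, and for $N=4$ all $G_j$ are positive
there by Eq.(\ref{low}). On the edges of ${\cal S}$ we then have
$|G_j|^2=1+Y_j>1$.

Put $y_j=\ln Y_j$. The function $\ln|G_j|$ is harmonic in ${\cal S}$ and equals
$\frac12L(y_j)$ on both edges. By the estimates above it is at most
$O(1+|\theta|)$ in ${\cal S}$, and its modulus is $O(1+|\theta|)$ on the real
axis. Subtract it from the Poisson integral of its boundary values. The
difference is harmonic, vanishes on the edges, and is nonnegative by the
Phragm\'en--Lindel\"of theorem. It therefore equals
$\Re(C_+e^\theta+C_-e^{-\theta})$ with $C_\pm\ge0$, and the bound on the real
axis gives $C_\pm=0$. On the lines $\Im\theta=\pm\alpha$ the Poisson kernel for
equal boundary values is $\varphi$, so
$\ln|G_j(\theta\pm i\alpha)|=\frac12\varphi*L(y_j)$. Inserting this in the
definition of $Y_j$ shows that $y$ solves Eq.(\ref{tba}). It is admissible,
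and it has exponent $k$ by Eq.(\ref{low}).

We come now to the comparison principle. {\it Let $y\le{\cal T}y$ and
$\tilde y\ge{\cal T}\tilde y$ be admissible, with exponents
$0\le k\le\tilde k$. Then either $y\equiv\tilde y$, or
$y_j(\theta)<\tilde y_j(\theta)$ for all $j$ and $\theta$.} For the proof we
introduce
\begin{equation}
\label{Lambda}
\Lambda(\theta)=\int_0^\infty t\,\varphi(|\theta|+t)\,dt,\qquad
(\Lambda*f)''=\varphi*f-f .
\end{equation}
The identity holds because $\Lambda''=\varphi$ away from zero and $\Lambda'$
jumps by $-1$ there. Both $\Lambda$ and $\varphi$ lie between two positive
multiples of $e^{-|\theta|}$.

Let $v=\sum_j(y_j-\tilde y_j)_+$ and $v_1=\sum_j(L(y_j)-L(\tilde y_j))_+$,
where the subscript $+$ denotes the positive part. The hypotheses give
$v\le\varphi*v_1$. Since $0<L'<1$ we have $v_1\le v$, with strict inequality
wherever $v>0$. At $-\infty$ we have $v=o(|\theta|)$ because $k\le\tilde k$.
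At $+\infty$ the function $v_1$ is bounded, and hence so is $v$. Now
\[
(\Lambda*v)''=\varphi*v-v\ge\varphi*(v-v_1)\ge0 .
\]
A convex function which is $o(|\theta|)$ at both ends is constant. So
$v=v_1$, which means $v=0$ and $y\le\tilde y$. If $y_j<\tilde y_j$ at one
point, the positivity of $\varphi$ gives $y_{j\pm1}<\tilde y_{j\pm1}$
everywhere, and this spreads to all components.

The principle shows at once that an admissible solution is determined by its
exponent, and that $y$ increases strictly with $\nu$. For $\tau>0$ the shifted
function $\tilde y(\theta)=y(\theta-\tau)$ obeys $\tilde y\ge{\cal T}\tilde y$
and is not a solution. Hence each $y_j$ is strictly decreasing. By
Eq.(\ref{tba}) so is $y_0+ce^\theta$, which completes (ii). Since
$y_j\ge-ce^\theta$, the limit $\nu\downarrow0$ exists. By dominated
convergence it is an admissible solution of exponent zero.

To complete (iii), let $y$ be any admissible solution. Put
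$f_j=y_j+ce^\theta\delta_{j0}\ge0$ and $h_j=L(y_j)-f_j$, and let $f$ and $h$
be their sums over $j$, so that $f=\varphi*(f+h)$. Admissibility and
Eq.(\ref{tba}) make $f_j$ and $h_j$ bounded for $\theta\ge0$. Also
$-ce^\theta\le h_j\le\ln2$, so $h_j$ is bounded everywhere. By
Eq.(\ref{Lambda}) the function $\Lambda*(f+h)-ce^\theta$ has second derivative
$-h-ce^\theta\le0$. It is bounded below for $\theta\le0$, so its derivative is
monotonic, nonpositive and bounded there. Therefore $h$ is integrable at
$-\infty$, and $f\le{\rm const}\,\Lambda*(f+h)=O(|\theta|)$.

We may thus take Fourier transforms of tempered distributions. They show that
$f''$ is the convolution of $h$ with the Schwartz function whose transform is
$-q^2\hat\varphi/(1-\hat\varphi)$. So $f''$ is integrable at $-\infty$, and
$f'$ has a limit $-Nk$, with $k\ge0$ because $f\ge0$. For $N=4$,
Eq.(\ref{tba}) gives $f_2=f_0$ and $f_3=f_1$. For $N=2$ and $N=4$ it also shows
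that $f_0-f_1+\varphi*(f_0-f_1)$ is bounded. As $1+\hat\varphi\ge1$, the
difference $f_0-f_1$ is bounded. Hence $y$ has exponent $k$, and (iii) is
proved.

The upper bound on $P$ comes from scaling energy and angular momentum
together. For $\lambda>1$ define
\begin{equation}
y^\lambda_j(\theta;\nu)=\lambda^{-1}y_j(\theta+\ln\lambda;\lambda\nu).
\end{equation}
This has the same exponent as $y$. It solves Eq.(\ref{tba}) with $L(y)$
replaced by $\lambda^{-1}L(\lambda y)$, which decreases strictly to $y_+$ as
$\lambda\to\infty$. Hence $y^\lambda<{\cal T}y^\lambda$, and the comparison
principle gives $y^\lambda<y$. Applying this at $\lambda\nu$ in place of $\nu$
shows that $y^\lambda$ decreases with $\lambda$. By dominated convergence its
limit $y^\infty<y$ obeys
\begin{equation}
\label{classical}
y_j^\infty=-ce^\theta\delta_{j0}
+\tfrac12\,\varphi*\left[(y^\infty_{j-1})_++(y^\infty_{j+1})_+\right].
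\end{equation}
Since $\varphi$ is analytic and exponentially decaying in a strip,
$y_0^\infty$ is real analytic on the whole line.

We identify $y_0^\infty$ by the barrier penetration theorem
(Ref.\cite{olver}, Chap.~13). Let $F$ be smooth, and negative exactly between
its two simple zeros. Suppose that at $\pm\infty$ the integral of $F^{1/2}$
diverges and $F^{-1/4}(F^{-1/4})''$ is integrable. Then the transmission
probability for $\psi''+\lambda^2F\psi=0$ is
$\exp(-2\lambda\int\sqrt{-F}\,dx)\,[1+o(1)]$ as $\lambda\to\infty$, the
integral being taken between the zeros. For $\omega<\omega_c$ this applies to
$F=\omega^2w-\nu^2$ and gives $y_0^\infty(\ln\omega)=B(\omega)$. Thus
$y_0^\infty$ is the analytic continuation of $B$ to all energies, and
$y_0>y_0^\infty$ is the left inequality in Eq.(\ref{main1}). By (ii) the limit
$B+c\omega$ is nonincreasing, and $B(\omega_c)=0$. Hence
\begin{equation}
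\label{slope}
B\ge c(\omega_c-\omega)\quad(\omega\le\omega_c),\qquad
B\le-c(\omega-\omega_c)\quad(\omega\ge\omega_c).
\end{equation}

The lower bound on $P$ is obtained by showing that the error at zero energy
controls the error at every energy. Split the integral (\ref{barrier}) at $x=0$
and use the limiting forms $e^{2x}$ and $e^{-2bx}$ of $w$. Dominated
convergence, applied to $\sqrt{\nu^2-\omega^2w}-\nu$, gives
$B=k[\ln(2\nu/\omega)-1]+o(1)$ as $\omega\to0$. Write Stirling's formula as
$\Gamma(z)=\sqrt{2\pi/z}\,(z/e)^ze^{J(z)}$, where $0<J(z)<1/(12z)$. Then
Eq.(\ref{low}) shows that $d_j=y_j-y_j^\infty>0$ has the limit
\begin{equation}
\label{Delta}
d_j(-\infty)=\Delta\equiv2J(\nu)+2J(\nu/b)<\frac{1+b}{6\nu}
\end{equation}
for $j=0$. The limit is the same for all $j$. Indeed, all $y_j$ have the same
linear asymptote by Eq.(\ref{low}). So do all $y_j^\infty$ by
Eq.(\ref{classical}), because convolution with $\varphi$ preserves linear
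functions and $y_2^\infty=y_0^\infty+ce^\theta$ when $N=4$.

Let $d=\sum_jd_j$ and $E=\sum_j[L(y_j)-(y_j^\infty)_+]$. The function $E$ is
positive and bounded, and tends to $N\Delta$ at $-\infty$. Subtracting
Eq.(\ref{classical}) from Eq.(\ref{tba}) gives $d=\varphi*E$. For
$\theta\le\theta_c\equiv\ln\omega_c$ all $y_j^\infty$ are nonnegative, and
$L(y)>y$ implies $(\Lambda*E)''=d-E<0$. A concave function with a finite limit
at $-\infty$ is nonincreasing. Since
$\int\Lambda=\frac12\int\theta^2\varphi=\frac12(\pi^2/4-\alpha^2)$, we
conclude that
\begin{equation}
\label{key}
(\Lambda*E)(\theta)\le N\Delta\,\frac{\pi^2b}{2(1+b)^2}<\frac{N\pi^2}{6k},
\qquad\theta\le\theta_c .
\end{equation}

To pass from $\Lambda*E$ to $\varphi*E$, note that $e^\theta\varphi(\theta)$ is
proportional to $(1+z)/(1+2z\cos2\alpha+z^2)$ with $z=e^{-2\theta}$. This
function of $z\ge0$ starts at $1$, and its derivative has the sign of
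$4\sin^2\alpha-(1+z)^2$. It either decreases throughout or has a single
maximum, and in both cases its largest value is $M$. Since $\varphi$ is even,
it follows that $\varphi(\theta)\le Me^{|t|}\varphi(\theta+t)$ for all
$\theta$ and $t$. Inserting this in Eq.(\ref{Lambda}) gives
$\varphi(\theta+s)\le Me^{|s|}\Lambda(\theta)$. With
$\theta_1=\min(\theta,\theta_c)$, Eq.(\ref{key}) yields
\[
d(\theta)\le Me^{\theta-\theta_1}(\Lambda*E)(\theta_1)
<\frac{N\pi^2M}{6k}\max\Big(1,\frac\omega{\omega_c}\Big).
\]
Now $d_0\le d$ in every case, and $d_0=d_2\le d/2$ for $N=4$. This proves
Eq.(\ref{main1}).

Eq.(\ref{main1}) gives the upper bound in Eq.(\ref{main2}) at all energies,
and the lower bound for $\omega\le\omega_c$. For $\omega=(1+z)\omega_c$ with
$z>0$ it suffices to show that $e^B(e^{\epsilon z}-1)\le1-e^{-\epsilon}$.

For $\nu\ge n/2$ we have $c\omega_c\ge\pi$ and $\epsilon\le\pi^2/6$. To see the
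first, use $R_c\le2^{N/2}$ together with $c\ge4\pi/n$, which follows from the
logarithmic convexity of $\Gamma$, and with $c=8\pi$ when $N=4$. For the
second, note that $k\ge2$ always, while $M>1$ occurs in the list
(\ref{cases}) only with $k>5$ and $|\alpha|\le\pi/3$, so that $M<5/2$. Then by
Eq.(\ref{slope})
\[
e^B(e^{\epsilon z}-1)\le\epsilon z\,e^{-(\pi-\epsilon)z}
\le\frac\epsilon{e(\pi-\epsilon)}<\frac\epsilon{1+\epsilon}
\le1-e^{-\epsilon},
\]
and (i) is proved.

Finally we turn to the total cross section. Put $\nu_c=\omega R_c$ and
$z=\nu-\nu_c$. The function $B$ is analytic and homogeneous of degree one in
$(\omega,\nu)$, and $w''/w=2\beta^2$ at the minimum of $w$. Expanding
Eq.(\ref{barrier}) about the top of the barrier and using Eq.(\ref{main1}), we
find
\[
\ln\frac{1-P}P=\frac{2\pi z}\beta+O\Big(\frac{1+z^2}\omega\Big),\qquad
|z|\le\sqrt\omega .
\]
For $z<-\sqrt\omega$, monotonicity in $\nu$ gives
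$1-P=O(e^{-2\pi\sqrt\omega/\beta})$. For $z>\sqrt\omega$, Eqs.(\ref{main2}) and
(\ref{slope}) give $P<e^{-cz/R_c}$. Replacing $P$ by $(1+e^{2\pi z/\beta})^{-1}$
therefore changes $\sum g_\ell P$ by $O(\omega^{n-1})$.

This replacement is the probability that $\nu<A\equiv\nu_c+\beta X/2\pi$, where
$X$ is a logistic random variable, for which $\langle X\rangle=0$ and
$\langle e^{iqX}\rangle=\pi q/\sinh\pi q$. Since
$g_\ell=(2\nu^n/n!)[1+O(\nu^{-2})]$, the Euler--Maclaurin formula gives, for
almost every $A>0$,
\[
\sum_{\nu<A}g_\ell=\frac2{n!}\left[\frac{A^{n+1}}{n+1}
+A^n\sum_{m\ge1}\frac{\sin2\pi m(A-n/2)}{\pi m}\right]+O(1+A^{n-1}).
\]
Negative $A$ has exponentially small weight. Averaging over $X$ and using
$\Omega_n\Omega_{n+1}=2(2\pi)^{n+1}/n!$ gives Eq.(\ref{total}). Its first term
is the geometric capture cross section. The term $m=1$ is the oscillation
obtained for black holes from Regge poles in Ref.\cite{def11}. Here it comes
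with a proved remainder.

To conclude, for the branes (\ref{cases}) the absorption probability is fixed
at every energy, up to the factor $e^{-\epsilon}$, by one classical integral.
Neither side of Eq.(\ref{main2}) can be improved by much. The product
$P(1+e^B)$ tends to $1$ at high energy and to $e^{-\Delta}$ at low energy, so
the upper constant is optimal and so is the order $1/\ell$ of $\epsilon$. At
large $\ell$ the ratio $\epsilon/\Delta$ tends to $\pi^2/8$ for the $D3$ brane
and to $\pi^2/9$ for the $M$ branes. The universal low energy coefficient
(\ref{low}) thus controls, through Eq.(\ref{key}), the whole energy range. The
high energy laws (\ref{high}) and (\ref{total}) show that the dependence on
$R$ found in Ref.\cite{pmk} belongs to the Bessel approximation.

Our bounds cover the explicit backgrounds (\ref{cases}), and not every metric
allowed in Refs.\cite{emp98,pmk}. For three equal charges the relations
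(\ref{fun}) still hold, but our proof that the $Y_j$ are real and positive does
not apply. That case remains open, as do unequal charges and massive scalars.

\end{document}
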